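\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem*{thmnonum}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\kh}{{\widehat\kappa}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Trd}{Trd}
\numberwithin{equation}{section}

\title{Symbol algebras without a common slot on algebraic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 16K50; Secondary: 14F22, 16K20, 16W60, 19C30}
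\keywords{Brauer group, symbol algebra, common slot, linkage, Gauss valuation}

\begin{document}

\begin{abstract}
Let $F$ be the function field of a surface over an algebraically closed field of characteristic $0$. We show that two symbol algebras of the same degree over $F$ need not have a common slot. For every multiple $n$ of $8$, we write down two cyclic division algebras of degree $n$ over $F$ with no common cyclic maximal subfield. The smallest families previously known had four members.

We also consider arbitrary maximal subfields in prime degree $p$. Here $p^2$ algebras with no common maximal subfield were known over $\C(x,y)$. We show that over every $F$ one needs at most $p+2$ algebras, and only $o(p)$ as $p\to\infty$.
\end{abstract}
\maketitle

\section{Introduction}

Over a field that contains a primitive $n$th root of unity, the $n$-torsion of the Brauer group is generated by the symbol algebras $(a,b)_n$~\cite{MS}. The basic way to shorten a product of symbols is to find a \emph{common slot}. If two algebras can be written as $(x,y)_n$ and $(x,y')_n$, then their product is Brauer equivalent to $(x,yy')_n$. Over a global field, any finite set of symbol algebras of degree $n$ has a common slot, by class field theory and weak approximation.

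The function field $F$ of a complex surface resembles a global field in several respects. By de Jong's theorem~\cite{dJ}, the index of each Brauer class over $F$ equals its period. Thus a product of two symbols of degree $n$ has index dividing $n$, exactly as if they had a common slot. It is natural to ask whether they really have one. We call this the \emph{common slot problem}. A positive answer for all $n$ would imply that every division algebra over $F$ is cyclic, which is not known.

For $n=2$ the answer is yes, and even three quaternion algebras over $F$ have a common slot. Larger families behave differently. Chapman and Tignol showed this for $n = 2$, answering a question of Becher~\cite{Becher}, and Chapman treated the odd primes.

\begin{thmnonum}[{\cite{CT,Chapman}}]
For every prime $p$, there are $p^2$ cyclic algebras of degree $p$ over $\C(x,y)$ with no common maximal subfield.
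\end{thmnonum}

To our knowledge, no family of fewer than four symbols without a common slot was known on any complex surface, in any degree. Our main theorem gives a family of two, on every surface. It therefore answers the common slot problem in the negative.

\begin{theorem}\label{thm:slot}
Let $F$ be the function field of a surface over an algebraically closed field $k$ of characteristic $0$. There exist $s,t\in F$ such that, for every positive multiple $n$ of $8$,
\begin{align*}
A&=\bigl(s,\ (1+s^{16}t)(1+s^5t^3)^2(1+st^2)^2\bigr)_n,\\
B&=\bigl(st^2,\ (1+s^{16}t^{33})(1+s^7t^3)^2(1+s^7t^4)(1+st^6)\bigr)_n
\end{align*}
are division algebras over $F$ with no common slot. Equivalently, no cyclic extension of $F$ of degree $n$ embeds in both. If $F$ is purely transcendental over $k$, then $s,t$ may be any two generators.
\end{theorem}

\begin{remark}
If $n$ is a power of $2$, then $A$ and $B$ do have a common maximal subfield, by Proposition~\ref{prop:triple}. The theorem says that no such subfield is cyclic.
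\end{remark}

Following Chapman and Tignol, we use a valuation on $F$ that is nontrivial on $k$ and has residue characteristic $2$. Their obstruction concerns quaternion algebras, so it cannot apply to fewer than four classes. We work instead in $K_2$ of the residue field, modulo $2$, $4$ and $8$ in turn. A residue pairing with values in Witt vectors gives conditions on the Laurent expansion of a slot at each of these stages. The exponents in Theorem~\ref{thm:slot} are spread out so that the three stages can be read separately. The leading term of a common slot is not enough to reach a contradiction; at one point we compare two conditions on the next coefficient.

Coefficients beyond the leading one are also useful in prime degree, where we can treat all maximal subfields. Let $N_F(p)$ be the least number of cyclic division algebras of degree $p$ over $F$ with no common maximal subfield.

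\begin{theorem}\label{thm:prime}
Let $F$ be as in Theorem~\ref{thm:slot}. Then $N_F(p)\leq p+2$ for every prime $p$. Moreover $N_F(p)/p\to 0$ as $p\to\infty$, uniformly in $F$.
\end{theorem}

In particular, the bound $p^2$ is optimal only for $p=2$.

\subsection{Related work and open questions}

\subsubsection{Cyclicity}
The use of common splitting fields to bound the index on a surface goes back to Artin and Harris, who treated the primes $2$ and $3$~\cite{Artin}. Belmans and Van den Bergh recently proved that division algebras of degree $5$ are cyclic, so that every $5$-torsion class over $F$ is a symbol~\cite{BVdB}. See~\cite{ABGV} for a survey of cyclicity problems. Theorem~\ref{thm:slot} shows that cyclicity over $F$ cannot be proved in all degrees by finding common slots, but it does not produce a noncyclic algebra. We also do not decide whether two symbols have a common slot when $n>2$ is not divisible by $8$.

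\subsubsection{Splitting several classes at once}
The degrees of fields that split a finite set of Brauer classes are studied in~\cite{Gosavi, HHK, CM}. In particular, Chapman and McKinnie give families in characteristic $p$ that have $p^2-1$ members in the case of two variables~\cite[Thm.~4.4]{CM}. The idea of distinguishing subfields of wildly ramified algebras by the size of traces is taken from~\cite{Tignol, Chapman}. We do not know whether $N_F(p)$ is bounded independently of $p$.

\subsection{Notation}
The field $k$ is algebraically closed of characteristic $0$, and $F$ is a finitely generated extension of $k$ of transcendence degree $2$. We fix a compatible system of primitive roots of unity $\zeta_n\in k$. The Milnor symbol of $a$ and $b$ is written $\{a,b\}$, and $K_2$ is written additively. If $h$ is a Laurent series in $s$ and $t$, then $h_{i,j}$ is the coefficient of $s^it^j$ in $h$.

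\subsection{Outline}
Section~\ref{sec:back} collects standard facts about symbols. In Section~\ref{sec:gauss} we construct the valuations that carry us to characteristic $p$. Theorem~\ref{thm:slot} is proved in Section~\ref{sec:slots} and Theorem~\ref{thm:prime} in Section~\ref{sec:prime}. The appendix contains a covering argument used for the second assertion of Theorem~\ref{thm:prime}.

\section{Background on symbol algebras and linkage}\label{sec:back}

For $a,b\in F^\times$, the symbol algebra $(a,b)_n$ is generated over $F$ by $X$ and $Y$ subject to
\[
X^n=a,\qquad Y^n=b,\qquad YX=\zeta_nXY.
\]
An element $x\in F^\times$ is a \emph{slot} of an algebra $A$ of degree $n$ if $A\cong(x,y)_n$ for some $y$. If $A$ is a division algebra, then $x$ is a slot if and only if $F(\sqrt[n]{x})$ has degree $n$ and embeds in $A$. By Kummer theory, every cyclic maximal subfield arises in this way. A general reference for these facts is~\cite{GS}.

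\begin{theorem}[Merkurjev--Suslin~\cite{MS}]\label{thm:MS}
The map $\{a,b\}\mapsto[(a,b)_n]$ is an isomorphism $K_2(F)/n\to\Br F[n]$.
\end{theorem}

This suggests a definition that makes sense in every characteristic.

\begin{defn}
Let $L$ be a field and let $\xi\in K_2(L)$. An element $x\in L^\times$ is a \emph{slot of $\xi$ modulo $n$} if $\xi\equiv\{x,y\}\bmod nK_2(L)$ for some $y\in L^\times$.
\end{defn}

\begin{lemma}\label{lem:slots}
Let $x$ be a slot of $\xi$ modulo $n$. Then $x$ is a slot of $\xi$ modulo every divisor of $n$. If $e$ is prime to $n$ and $g\in L^\times$, then $x^eg^n$ is a slot of $\xi$ modulo $n$.
\end{lemma}
\begin{proof}
The first assertion is clear. If $ee'\equiv1\bmod n$, then $\{x,y\}\equiv\{x^eg^n,y^{e'}\}$.
\end{proof}

The next statement is well known. We include it for comparison with Theorem~\ref{thm:slot}.

\begin{prop}\label{prop:triple}
Any three classes in $\Br F[2^m]$ have a common splitting field of degree dividing $2^m$. In particular, any three division algebras of degree $2^m$ over $F$ have a common maximal subfield.
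\end{prop}
\begin{proof}
Suppose first that $m=1$. We may assume that the three classes are nonzero. By de Jong's theorem they are represented by quaternion division algebras. The equations $x_1^2=x_2^2=x_3^2$, with $x_i$ a pure quaternion in the $i$th algebra, are two quadratic equations in nine variables. Since $F$ is a $C_2$ field, they have a nontrivial solution~\cite{Lang}. The common value $x$ is nonzero, and $F(\sqrt x)$ splits all three algebras.

In general, apply this to the three classes multiplied by $2^{m-1}$, and continue by induction over the resulting field.
\end{proof}

\section{Preliminaries on Gauss valuations}\label{sec:gauss}

Fix a prime $p$. Extend the $p$-adic absolute value of $\Q$ to an absolute value $|\cdot|$ on $k$, first over a transcendence basis and then to the algebraic closure. Its residue field $k_0$ is algebraically closed of characteristic $p$.

For independent variables $s,t$, let $K$ be the completion of $k(s,t)$ for the Gauss norm $|\sum a_{ij}s^it^j|=\max|a_{ij}|$. Write $\OO$ for the valuation ring of $K$ and $\mm$ for its maximal ideal. Then $|K^\times|=|k^\times|$, and the residue field of $K$ is
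\[
\kappa:=k_0(s,t).
\]

\subsection{Reduction to characteristic $p$}

\begin{lemma}\label{lem:embed}
There are algebraically independent $s,t\in F$ such that $F$ embeds in $K$ over $k(s,t)$.
\end{lemma}
\begin{proof}
Write $F=k(x,y)[Z]/(P)$ with $P\in k[x,y,Z]$ monic in $Z$. Choose a point of $k^2$ at which the discriminant of $P$ is nonzero, and a root of $P$ above it. After translating the variables, we have $P(0,0,0)=0$ and $\gamma:=P_Z(0,0,0)\neq0$. For $\lambda\in k^\times$, put $s=x/\lambda^2$ and $t=y/\lambda^2$, and consider
\[
Q(Z):=(\gamma\lambda)^{-1}P(\lambda^2s,\lambda^2t,\lambda Z).
\]
The monomial $Z$ has coefficient $1$ in $Q$. The coefficient of every other monomial in $s,t,Z$ is a constant times a positive power of $\lambda$. So for $|\lambda|$ small, $Q$ lies in $\OO[Z]$ and reduces to $Z$. By Hensel's lemma it has a root in $K$.
\end{proof}

From now on we fix such $s,t$ and regard $F$ as a subfield of $K$. If $F$ is purely transcendental over $k$, any two generators will do.

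For $x\in K^\times$, choose $\lambda\in k^\times$ with $|\lambda|=|x|$, and let $\rho(x)$ be the residue of $x/\lambda$. This defines a homomorphism $\rho\colon K^\times\to\kappa^\times/k_0^\times$.

\begin{lemma}\label{lem:special}
For every $n\geq1$, there is a homomorphism $K_2(F)/n\to K_2(\kappa)/n$ that sends $\{x,y\}$ to $\{\rho(x),\rho(y)\}$.
\end{lemma}
\begin{proof}
The group $k_0^\times$ is divisible, so the formula is well defined and bimultiplicative. We check that it vanishes on $(x,1-x)$. If $|x|<1$ or $|1-x|<1$, then one of the two entries is trivial. If $|x|=|1-x|=1$, we use the Steinberg relation in $\kappa$. If $|x|>1$, then $\rho(1-x)=\rho(x)$, and $\{\rho(x),\rho(x)\}=\{\rho(x),-1\}$ vanishes modulo $n$.
\end{proof}

\subsection{Constant terms}
We embed $\kappa$ in the field of iterated Laurent series
\[
\kh:=k_0((t))((s)).
\]
For $h\in\kh^\times$ we write $v(h)=(i,j)$, where $i$ is the order of $h$ in $s$ and $j$ is the order in $t$ of the coefficient of $s^i$.

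More generally, let $C$ be a commutative ring. The ring $C((t))((s))$ has commuting derivations $D_s=s\,\partial/\partial s$ and $D_t=t\,\partial/\partial t$, and a constant term map $\CT(h)=h_{0,0}$. For units $x,y$, define a derivation $\partial_y$ and an element $J(x,y)$ by
\[
\partial_yg:=\frac{D_sg\,D_ty-D_tg\,D_sy}{y},\qquad J(x,y):=\frac{\partial_yx}{x}.
\]
Thus $\frac{dx}x\wedge\frac{dy}y=J(x,y)\,\frac{ds}s\wedge\frac{dt}t$. The map $J$ is bimultiplicative and alternating, and $J(x,1-x)=0$ whenever both entries are units.

\begin{lemma}\label{lem:CT}
For every unit $y$ and every $g$, we have $\CT(\partial_yg)=0$.
\end{lemma}
\begin{proof}
Since $D_s(D_ty/y)=D_t(D_sy/y)$, we have $\partial_yg=D_s(gD_ty/y)-D_t(gD_sy/y)$. The images of $D_s$ and $D_t$ consist of series with no constant term.
\end{proof}

\section{Slots of symbols in characteristic $2$}\label{sec:slots}

In this section $p=2$. Let $\alpha,\beta\in K_2(\kappa)$ be the symbols
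\begin{align*}
\alpha&=\bigl\{s,\ (1+s^{16}t)(1+s^5t^3)^2(1+st^2)^2\bigr\},\\
\beta&=\bigl\{st^2,\ (1+s^{16}t^{33})(1+s^7t^3)^2(1+s^7t^4)(1+st^6)\bigr\}.
\end{align*}
We will deduce Theorem~\ref{thm:slot} from the following statement.

\begin{prop}\label{prop:local}
The images of $\alpha$ and $\beta$ in $K_2(\kh)$ have no common slot modulo $8$.
\end{prop}

\subsection{A residue pairing}
Let $W$ be the ring of Witt vectors of $k_0$, and put
\[
R:=\varprojlim_m\,(W/2^m)((t))((s)).
\]
This ring is $2$-adically complete, and $R/2R=\kh$. Hence every lift of a nonzero element of $\kh$ is a unit. The maps $\CT\colon R\to W$, $\partial_y$ and $J$ are defined by passing to the limit, and Lemma~\ref{lem:CT} holds in $R$.

The pairing below is a special case of the two-dimensional Artin--Schreier--Witt pairing of Kato and Parshin~\cite{Kato, Parshin}. We prove the properties that we need.

\begin{lemma}\label{lem:pairing}
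Let $m\geq1$, let $N=2^{m-1}$, and let $h\in\kh$. There is a homomorphism $\langle h,-\rangle_m\colon K_2(\kh)/2^m\to W/2^m$ such that
\[
\langle h,\{x,y\}\rangle_m=\CT\bigl(\tilde h^{N}J(\tilde x,\tilde y)\bigr)\bmod 2^m
\]
for arbitrary lifts $\tilde h,\tilde x,\tilde y\in R$ of $h,x,y$.
\end{lemma}
\begin{proof}
The class of $\tilde h^N$ modulo $2^m$ depends only on $h$. Any other lift of $x$ has the form $\tilde x(1+2z)$. The series $\log(1+2z)$ converges to an element $2g\in2R$, and $J(1+2z,\tilde y)=2\partial_{\tilde y}g$. Applying Lemma~\ref{lem:CT} to $\tilde h^Ng$, we get
\[
\CT\bigl(\tilde h^N\cdot2\partial_{\tilde y}g\bigr)=-2N\CT\bigl(g\,\tilde h^{N-1}\partial_{\tilde y}\tilde h\bigr)\equiv0\bmod2^m.
\]
So the formula does not depend on the lift of $x$, and by antisymmetry it does not depend on the lift of $y$. It is therefore bimultiplicative. It vanishes on $(x,1-x)$, as one sees from the lifts $\tilde x$ and $1-\tilde x$.
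\end{proof}

\begin{lemma}\label{lem:vanish}
If $x$ is a slot of $\xi\in K_2(\kh)$ modulo $2^m$, then $\langle x^eg^{2^m},\xi\rangle_m=0$ for every odd integer $e$ and every $g\in\kh^\times$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:slots}, it is enough to show that $\langle x,\{x,y\}\rangle_m=0$. In $W$ we have
\[
N\CT\bigl(\tilde x^NJ(\tilde x,\tilde y)\bigr)=\CT\bigl(\partial_{\tilde y}(\tilde x^N)\bigr)=0,
\]
and $W$ is torsion free.
\end{proof}

\subsection{The pairing on $\alpha$ and $\beta$}
For a monomial $M=s^it^j$ with $i>0$, set
\[
f(M):=\frac M{1+M}=\sum_{r\geq1}(-1)^{r-1}M^r.
\]
Then $J(s,1+M)=jf(M)$ and $J(st^2,1+M)=(j-2i)f(M)$. We lift the entries of $\alpha$ and $\beta$ to $R$ by the displayed polynomials. The corresponding values of $J$ are
\begin{align}
J_\alpha&=f(s^{16}t)+6f(s^5t^3)+4f(st^2),\label{eq:Ja}\\
J_\beta&=f(s^{16}t^{33})-22f(s^7t^3)-10f(s^7t^4)+4f(st^6).\label{eq:Jb}
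\end{align}

\begin{lemma}\label{lem:coeff}
Let $h\in\kh$ have order $-i$ in $s$, where $i$ is odd and positive. Let $\tilde h\in s^{-i}W((t))[[s]]$ be a lift of $h$, and let $N$ be a power of $2$.
\begin{enumerate}
\item If $i'>Ni$, then $\CT\bigl(\tilde h^Nf(s^{i'}t^j)\bigr)=0$.
\item The reduction of $\CT\bigl(\tilde h^Nf(s^it^j)\bigr)$ modulo $2$ is $h_{-i,-j}^N$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (1), the product has positive order in $s$. For (2), we have $h^N=\sum h_{a,b}^Ns^{Na}t^{Nb}$. The term indexed by $(a,b)$ contributes to the constant term when $(Na,Nb)=-r(i,j)$ for some $r\geq1$. As $i$ is odd, $N$ divides $r$. As $a\geq-i$, we must have $r=N$.
\end{proof}

\begin{lemma}\label{lem:conditions}
Let $x\in\kh$ have order $1$ in $s$, and suppose that $x$ is a slot of both $\alpha$ and $\beta$ modulo $8$. Then the following hold for every integer $r$.
\begin{enumerate}
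\item If $h=x^{-5}t^{4r}$, then $h_{-5,-3}=0$.
\item If $h=x^{-7}t^{4r}$, then $h_{-7,-3}=h_{-7,-4}$.
\item If $h=x^{-1}t^{8r}$, then $h_{-1,-2}=h_{-1,-6}=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1) and (2) we apply Lemma~\ref{lem:vanish} with $m=2$ and $N=2$. Since $16>2\cdot7$, the first terms of~\eqref{eq:Ja} and~\eqref{eq:Jb} contribute nothing, by Lemma~\ref{lem:coeff}(1). The last terms vanish modulo $4$. The remaining coefficients $6$, $-22$ and $-10$ are all congruent to $2$ modulo $4$. By Lemma~\ref{lem:coeff}(2), the equation $\langle h,\alpha\rangle_2=0$ in case (1) says that $h_{-5,-3}^2=0$. Likewise, the equation $\langle h,\beta\rangle_2=0$ in case (2) says that $h_{-7,-3}^2+h_{-7,-4}^2=0$.

For (3) we take $m=3$ and $N=4$. The exponents $5$, $7$ and $16$ all exceed $4$, so only the last terms of~\eqref{eq:Ja} and~\eqref{eq:Jb} contribute. Their coefficient is $4$. Hence $\langle h,\alpha\rangle_3=\langle h,\beta\rangle_3=0$ gives $h_{-1,-2}^4=h_{-1,-6}^4=0$.
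\end{proof}

\begin{lemma}\label{lem:odd}
If $x\in\kh^\times$ is a slot of both $\alpha$ and $\beta$ modulo $2$, then only odd powers of $s$ occur in $x$.
\end{lemma}
\begin{proof}
Put $M=s^{16}t$ and $M'=s^{16}t^{33}$. Modulo $2$ we have $J_\alpha=f(M)$ and $J_\beta=f(M')$, and both are even in $s$. Let $x_0$ be the part of $x$ that is even in $s$. Lemma~\ref{lem:vanish} with $m=1$ gives $\CT(g^2x_0f(M))=0$ for every monomial $g$. Thus every monomial of $x_0f(M)$ has even degree in $s$ and odd degree in $t$. As $k_0$ is perfect, $x_0f(M)$ is $t$ times a square in $\kh$. The same is true of $x_0f(M')$.

Suppose that $x_0\neq0$. Then $f(M)/f(M')$ is a square. Since $M'/M=t^{32}$, the quotient $(1+M')/(1+M)$ is a square too. But its coefficient of $s^{16}t$ is $1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
Suppose that $x$ is a common slot modulo $8$. By Lemma~\ref{lem:odd}, its order $e$ in $s$ is odd, so $e^2\equiv1\bmod8$. By Lemma~\ref{lem:slots}, we may replace $x$ with a constant multiple of $x^es^{1-e^2}$. We may therefore assume that
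\[
x=s\,t^\mu w+O(s^2),\qquad w=1+w_1t+w_2t^2+\cdots\in k_0[[t]],
\]
for some $\mu\in\Z$. For odd $i$, the coefficient of $s^{-i}$ in $x^{-i}t^{c}$ is
\[
t^{c-i\mu}w^{-i}=t^{c-i\mu}(1+w_1t+\cdots).
\]
We use Lemma~\ref{lem:conditions} to exclude each residue class of $\mu$.

\emph{Case $\mu\equiv3\bmod4$.} Choose $r$ with $4r-5\mu=-3$. In (1) we then have $h_{-5,-3}=1$, a contradiction.

\emph{Case $\mu\equiv1\bmod4$.} Choose $r$ with $4r-7\mu=-3$. In (2) we then have $h_{-7,-3}=1$ and $h_{-7,-4}=0$, a contradiction.

\emph{Case $\mu\equiv0\bmod4$.} Choosing $r$ with $4r-5\mu=-4$ in (1), we get $w_1=0$. Choosing $r$ with $4r-7\mu=-4$ in (2), we get $w_1=1$.

\emph{Case $\mu\equiv2\bmod4$.} Choose $r$ with $8r-\mu\in\{-2,-6\}$. In (3) we then have $h_{-1,-2}=1$ or $h_{-1,-6}=1$, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:slot}}
Take $s,t$ as in Lemma~\ref{lem:embed}, for the prime $2$. Theorem~\ref{thm:MS} and Lemma~\ref{lem:special} give a homomorphism $\Br F[n]\to K_2(\kappa)/n$ that sends $[A]$ to $\alpha$ and $[B]$ to $\beta$. If $x$ were a common slot of $A$ and $B$, then a representative of $\rho(x)$ would be a common slot of $\alpha$ and $\beta$ modulo $n$, hence modulo $8$. This contradicts Proposition~\ref{prop:local}.

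To see that $A$ and $B$ are division algebras, it suffices to show that $\alpha$ and $\beta$ have order $n$ in $K_2(\kappa)/n$. The curve $1+s^{16}t=0$ has function field $k_0(s)$, and the tame symbol of $\alpha$ along it is $s^{\pm1}$. The curve $1+s^{16}t^{33}=0$ has function field $k_0(\tau)$, where $s=\tau^{33}$ and $t=\tau^{-16}$. The tame symbol of $\beta$ along it is $(st^2)^{\pm1}=\tau^{\pm1}$. Each of these tame symbols has order $n$ modulo $n$th powers. \qed

\section{Common subfields in prime degree}\label{sec:prime}

Now $p$ is any prime, and $F\subset K$ is as in Section~\ref{sec:gauss}. Put $\zeta=\zeta_p$, so that $|\zeta-1|^{p-1}=|p|$. Fix $\varpi\in k$ with $|\zeta-1|<|\varpi|<1$. A bar denotes the residue class of an element of absolute value at most $1$.

\subsection{Traces in wildly ramified algebras}
Call a pair $(a,b)$ of elements of $F$ \emph{admissible} if $|a|=|b|=1$ and $J(\bar a,\bar b)\neq0$. In that case $\bar a,\bar b$ is a $p$-basis of $\kappa$, so $\kappa(\bar a^{1/p},\bar b^{1/p})=\kappa^{1/p}$. Define
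\[
A_0:=(s,t)_p,\qquad A(a,b):=(a,1+\varpi^pb)_p.
\]
Let $X,Y$ be the standard generators of either algebra. Put $Z=Y$ in $A_0$, and $Z=(Y-1)/\varpi$ in $A(a,b)$. After extending scalars to $K$, each element $y$ has a unique expression $\sum_{0\leq i,j<p}y_{ij}X^iZ^j$. We set $\|y\|=\max|y_{ij}|$.

\begin{lemma}\label{lem:trace}
Let $A$ be $A_0$ or $A(a,b)$, with $(a,b)$ admissible. Then $A\otimes_FK$ is a division algebra and $\|\cdot\|$ is an absolute value on it, with residue field $\kappa^{1/p}$. Suppose that $\|y\|\leq1$.
\begin{enumerate}
\item If $A=A_0$, then $|\Trd y|\leq|p|$.
\item If $A=A(a,b)$, then $\bar y^p=\sum\bar y_{ij}^p\,\bar a^i\bar b^j$. If moreover $|\Trd y|\leq|p|$, then $\bar y_{0,p-1}=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
In $A(a,b)$ we have $X^p=a$ and
\[
Z^p=b-\sum_{r=1}^{p-1}\binom pr\varpi^{r-p}Z^r,\qquad ZX=\zeta XZ+\frac{\zeta-1}{\varpi}X.
\]
By the choice of $\varpi$, the elements $\binom pr\varpi^{r-p}$, $\zeta-1$ and $(\zeta-1)/\varpi$ lie in $\mm$. Hence $\Lambda=\bigoplus\OO X^iZ^j$ is a subring. The quotient $\Lambda/\mm\Lambda$ is the field $\kappa^{1/p}$, with $\bar X^p=\bar a$ and $\bar Z^p=\bar b$. The same holds for $A_0$, with $s,t$ in place of $a,b$. Since $\Lambda/\mm\Lambda$ is a domain, $\|\cdot\|$ is multiplicative. So $A\otimes_FK$ has no zero divisors and is a division algebra. The formula for $\bar y^p$ also follows.

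For $0\leq i,j<p$, the reduced trace of $X^iY^j$ is $p$ if $i=j=0$ and is $0$ otherwise. In $A_0$ this gives $\Trd y=py_{00}$, which proves (1). In $A(a,b)$ it gives
\[
\Trd y=p\sum_{j=0}^{p-1}y_{0j}(-\varpi)^{-j}.
\]
If $|y_{0,p-1}|=1$, then the last term dominates and $|\Trd y|=|p|\,|\varpi|^{1-p}>|p|$.
\end{proof}

\begin{prop}\label{prop:subfield}
Let $E$ be a maximal subfield of $A_0$. There is an element $c\in\kappa\setminus\kappa^p$ with the following property. If $(a,b)$ is admissible and $E$ embeds in $A(a,b)$ over $F$, then
\[
\CT\bigl(h\,\bar b\,J(\bar a,\bar b)\bigr)=0\qquad\text{for all }h\in\kappa^p(c).
\]
\end{prop}
\begin{proof}
The algebra $E_K=E\otimes_FK$ embeds in $A_0\otimes_FK$, so it is a field. As $K$ is complete, $|\cdot|$ has a unique extension to $E_K$. This extension agrees with $\|\cdot\|$ under every embedding of $E_K$ in one of the algebras of Lemma~\ref{lem:trace}. Under such an embedding, $\Trd$ restricts to $\Tr_{E_K/K}$.

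Choose $z\in E_K\setminus K$. Working in $A_0\otimes_FK$, subtract $z_{00}$ and rescale, so that $z_{00}=0$ and $\|z\|=1$. Then $\bar z\notin\kappa$, and we put $c=\bar z^p$.

Any $h\in\kappa^p(c)$ equals $\bar y^p$ for some $y\in\OO[z]$. By Lemma~\ref{lem:trace}(1), we have $|\Tr_{E_K/K}y|\leq|p|$. Now view $y$ in $A(a,b)\otimes_FK$. By Lemma~\ref{lem:trace}(2), $h$ is a sum of terms $g^p\bar a^i\bar b^j$ with $g\in\kappa$, $0\leq i,j<p$ and $(i,j)\neq(0,p-1)$. For such a term, put $G=g^p\bar a^i\bar b^{j+1}$. Then
\[
\partial_{\bar b}G=i\,G\,J(\bar a,\bar b),\qquad\partial_{\bar a}G=-(j+1)\,G\,J(\bar a,\bar b).
\]
At least one of $i$ and $j+1$ is prime to $p$, so $\CT(G\,J(\bar a,\bar b))=0$ by Lemma~\ref{lem:CT}.
\end{proof}

\subsection{Coverings by arithmetic progressions}

\begin{defn}\label{def:cover}
Let $(m_\nu,d_\nu)_{1\leq\nu\leq M}$ be a family of elements of $\F_p\times\F_p^\times$. It \emph{covers} $\mu\in\F_p$ if there is an integer $\delta$ with $0\leq\delta<p$ such that $m_\nu+\delta d_\nu=\mu$ for at least $\delta+1$ indices $\nu$. Let $M(p)$ be the least size of a family that covers every element of $\F_p$.
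\end{defn}

\begin{prop}\label{prop:bound}
We have $N_F(p)\leq M(p)+2$.
\end{prop}
\begin{proof}
Take a family $(m_\nu,d_\nu)$ of size $M=M(p)$ that covers $\F_p$. For each $\mu\in\F_p$, fix an integer $\delta(\mu)$ and a set $I(\mu)$ of exactly $\delta(\mu)+1$ indices as in Definition~\ref{def:cover}. Choose integers $i_\nu,j_\nu$ with $i_\nu d_\nu=1$ and $j_\nu=i_\nu m_\nu$ in $\F_p$.

We first choose polynomials
\[
u_\nu=1+u_{\nu,1}t+\cdots+u_{\nu,p-1}t^{p-1}\in k_0[t]
\]
such that there is no $\mu\in\F_p$ and no $w\in1+tk_0[[t]]$ satisfying
\begin{equation}\label{eq:system}
\text{the coefficient of $t^{\delta(\mu)}$ in $w^{-i_\nu}u_\nu$ is $0$ for all $\nu\in I(\mu)$.}
\end{equation}
Fix $\mu$ and write $\delta=\delta(\mu)$. If $\delta=0$, then~\eqref{eq:system} never holds. If $\delta>0$, then for each $\nu\in I(\mu)$ it expresses $u_{\nu,\delta}$ as a fixed polynomial in $u_{\nu,1},\ldots,u_{\nu,\delta-1}$ and the coefficients $w_1,\ldots,w_\delta$ of $w$. Thus $\delta+1$ coordinates of the point $(u_{\nu,r})\in k_0^{M(p-1)}$ are determined by the other coordinates and $\delta$ further parameters. The point therefore lies in the image of a polynomial map from an affine space of dimension $M(p-1)-1$. There are finitely many $\mu$ and $k_0$ is infinite, so we can avoid all these images.

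Lift each $u_\nu$ to a polynomial $\tilde u_\nu\in k[t]$ of Gauss norm $1$, and set $b_\nu=s^{i_\nu}t^{j_\nu}\tilde u_\nu$. We have $J(s,t)=1$ and $J(t,\bar b_\nu)=-i_\nu\neq0$, so the pairs $(s,t)$ and $(t,b_\nu)$ are admissible. By Lemma~\ref{lem:trace}, the $M+2$ symbol algebras
\[
A_0,\qquad A(s,t),\qquad A(t,b_1),\ \ldots,\ A(t,b_M)
\]
are division algebras. Suppose that they have a common maximal subfield. Proposition~\ref{prop:subfield} provides $c\in\kappa\setminus\kappa^p$ such that
\begin{equation}\label{eq:CT}
\CT(ht)=0\quad\text{and}\quad\CT(h\bar b_\nu)=0\qquad\text{for all $h\in\kappa^p(c)$ and all $\nu$.}
\end{equation}

Expand $c$ over $\kappa^p$ in the basis $s^it^j$, $0\leq i,j<p$, and discard the term with $i=j=0$. This does not change $\kappa^p(c)$. The remaining terms have distinct values under $v$, so $v(c)=(i,j)\notin p\Z^2$. If $p$ divides $i$, then some power of $c$ times the $p$th power of a monomial is an element $h$ with $v(h)=(0,-1)$. Then $\CT(ht)\neq0$, contrary to~\eqref{eq:CT}.

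So $i$ is prime to $p$. In the same way, we find an element of $\kappa^p(c)$ of the form
\[
x=s\,t^\mu w+O(s^2),\qquad \mu\in\Z,\quad w\in1+tk_0[[t]].
\]
Let $\delta$ and $I$ be the integer and the set attached to the class of $\mu$ modulo $p$. For $\nu\in I$, the integer $i_\nu\mu-j_\nu-\delta$ is divisible by $p$. Hence $h=x^{-i_\nu}t^{i_\nu\mu-j_\nu-\delta}$ lies in $\kappa^p(c)$, and
\[
h\bar b_\nu=t^{-\delta}w^{-i_\nu}u_\nu+O(s).
\]
Now~\eqref{eq:CT} shows that $w$ satisfies~\eqref{eq:system}. This contradicts the choice of the $u_\nu$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:prime}}
The $p$ pairs $(m,1)$ with $m\in\F_p$ cover $\F_p$, using only $\delta=0$. So $M(p)\leq p$, and Proposition~\ref{prop:bound} gives $N_F(p)\leq p+2$. The second assertion follows from Propositions~\ref{prop:bound} and~\ref{prop:cover}. \qed

\appendix
\section{Combinatorics of Theorem~\ref{thm:prime}}

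\begin{prop}\label{prop:cover}
We have $M(p)/p\to0$ as $p\to\infty$.
\end{prop}
\begin{proof}
We construct one family that covers many more points than it has members, and then use the standard argument of covering by random translates.

Fix $L\geq1$. Put $q=2L^2+1$ and $H=1+\frac12+\cdots+\frac1{L+1}$. For each tuple of integers $\nu=(\nu_1,\ldots,\nu_L)$ with $0\leq\nu_r\leq r$, define
\[
m_\nu=-\sum_{r=1}^Lr\nu_rq^r,\qquad d_\nu=q^{L+1}+\sum_{r=1}^L\nu_rq^r.
\]
There are $(L+1)!$ such tuples. For $0\leq\delta\leq L$ we have
\[
m_\nu+\delta d_\nu=\delta q^{L+1}+\sum_{r=1}^L(\delta-r)\nu_rq^r.
\]
This is an expansion in base $q$ with digits of absolute value at most $L^2$, and such expansions are unique. So the integer $m_\nu+\delta d_\nu$ determines $\delta$ and the $\nu_r$ with $r\neq\delta$. For $\delta\geq1$ it does not depend on $\nu_\delta$. Consequently each $\delta$ gives $(L+1)!/(\delta+1)$ values, each of them attained by $\delta+1$ tuples, and different $\delta$ give different values.

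For $p$ large, these values remain distinct modulo $p$ and no $d_\nu$ is divisible by $p$. The family then covers a set $S\subset\F_p$ of size $(L+1)!\,H$. Adding $a\in\F_p$ to every $m_\nu$ gives a family that covers $S+a$.

Choose $T=\lceil p\log H/\#S\rceil$ translates independently and uniformly at random. The expected number of elements of $\F_p$ lying in none of them is
\[
p\Bigl(1-\frac{\#S}p\Bigr)^T\leq p\,e^{-T\#S/p}\leq\frac pH.
\]
Fix a choice that leaves at most $p/H$ elements, and cover each of these by a single pair with $\delta=0$. We obtain
\[
M(p)\leq T\,(L+1)!+\frac pH\leq\frac{1+\log H}{H}\,p+(L+1)!.
\]
Thus $\limsup_pM(p)/p\leq(1+\log H)/H$. The right side tends to $0$ as $L\to\infty$.
\end{proof}

\end{document}
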